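\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\gal}{\mathcal G}
\newcommand{\af}{\mathbb A_{K,f}}
\newcommand{\oh}{\hat{\OO}}
\newcommand{\ub}{\overline{\OO_+^*}}
\newcommand{\kab}{K^{\mathrm{ab}}}
\newcommand{\cl}{\mathrm{Cl}^+_K}
\newcommand{\aid}{\mathfrak a}
\newcommand{\bid}{\mathfrak b}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pk}{P_K^+}
\newcommand{\po}{P_\OO^+}
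\newcommand{\heck}{C^*_r(\pk,\po)}

\begin{document}

\title{Ground states of groupoid $C^*$-algebras by sums of squares,\\ and the Hecke system of a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laca, Larsen and Neshveyev identified the ground states of an \'etale groupoid $C^*$-algebra, for the dynamics given by a real cocycle, with the states on the $C^*$-algebra of the boundary groupoid. We prove this theorem using only partitions of unity and the GNS construction, without disintegration or induction of representations and without second countability. The key fact is that restriction to the boundary groupoid maps sums of squares onto sums of squares. We also give direct proofs of their two theorems on the Hecke algebra of a number field, concerning the phase transition and the arithmetic subalgebra.
\end{abstract}

\maketitle

\section*{Introduction}

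The system of Bost and Connes \cite{BC} and its analogues for number fields \cite{LLN09,LNT} are groupoid $C^*$-algebras whose time evolution comes from a real cocycle $c$. For dynamics of this kind, KMS-states were described by Renault \cite{Ren} in the principal case and by Neshveyev \cite{Nes} in general. Renault also singled out the closed set $Z$ of units on which ground states live. Laca, Larsen and Neshveyev then proved that, if the reduction $G_Z$ is \'etale, the ground states of $C^*(G)$ are exactly the states of $C^*(G_Z)$ composed with restriction \cite[Theorem~1.4]{LLN}. This is the central result of \cite{LLN}, and our main purpose is to give it an elementary proof.

The original proof uses a different tool in each direction. To pass from $G$ to $G_Z$, it writes the GNS-representation as a direct integral by Renault's disintegration theorem. To go back, it induces a representation through a $C^*$-correspondence, with a further limit when $Z$ is not compact. Hossain's extension to Fell bundles \cite{Hos} uses the same two tools. The crystallization of Laca, Neshveyev and Yamashita \cite{LNY} gives another description of ground states, for almost periodic dynamics.

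We work instead with linear functionals on $C_c(G)$. A nonnegative function on the unit space can be written as $\sum_i u_iu_i^*$, with the $u_i$ supported in any open set whose range covers its support. Applied to the set $\{c>0\}$, this shows that the ground states are the states that factor through the restriction map $C_c(G)\to C_c(G_Z)$. Applied to a second open set, it shows that this map sends sums of squares onto sums of squares. Positive functionals are automatically bounded, so both directions follow at once.

Several ingredients have precedents. Proving positivity by exhibiting sums of squares is familiar from the equivalence theorem of Muhly, Renault and Williams \cite{MRW}. Automatic boundedness appears in the work of Crytser and Nagy \cite{CrN}; see also \cite[Lemma~2.1]{Nes26}. Complete positivity of restriction to an isotropy group is \cite[Lemma~1.2]{ChN}, and Hume has studied restriction to locally invariant sets \cite[Section~4]{Hume} and to open subgroupoids \cite[Lemma~7.1]{Hume2}. What we add is the choice of open set in Lemma~\ref{lem:squares}, which gives an exact identity in $C_c(G)$, and the resulting proof of the theorem.

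Section~\ref{sec:groupoid} contains that proof and is independent of the rest. In Section~\ref{sec:hecke} we obtain the phase transition for the Hecke algebra \cite[Theorem~2.7]{LLN}. A Borel--Cantelli estimate takes the place of the general KMS theorems \cite[Theorems~1.1 and~1.12]{LLN}, which we neither use nor reprove. In Section~\ref{sec:arith} we prove the theorem on the arithmetic subalgebra \cite[Theorem~3.3]{LLN}. There the gain is smaller: the first part follows the original outline, and the second is reduced to Galois theory. No result of \cite{LLN} is assumed.

\section{Ground states on groupoid algebras}\label{sec:groupoid}

Let $G$ be a locally compact Hausdorff \'etale groupoid with range and source maps $r,s$, and put $G^x=r^{-1}(x)$ and $G_x=s^{-1}(x)$. The operations in $C_c(G)$ are
\[
(f_1f_2)(g)=\sum_{k\in G_{s(g)}}f_1(gk^{-1})f_2(k),\qquad f^*(g)=\overline{f(g^{-1})},
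\]
and $C^*(G)$ is the enveloping $C^*$-algebra. Recall that $C_c(G)$ is spanned by functions $u$ supported in open bisections, and that $\|u\|\le\|u\|_\infty$ for these. Hence uniform convergence with supports in a fixed compact set implies convergence in $C^*(G)$.

A continuous homomorphism $c\colon G\to\R$ defines a dynamics by $\sigma^c_t(f)(g)=e^{itc(g)}f(g)$. We use the standard criterion \cite[Proposition~5.3.19]{BR}: a state $\varphi$ is a ground state if and only if $\varphi(b^*b)=0$ whenever $b=\int\check F(t)\sigma^c_t(a)\,dt$, where $a\in C^*(G)$, $F\in C_c^\infty(-\infty,0)$ and $F(y)=\int\check F(t)e^{ity}dt$. By continuity it is enough to take $a\in C_c(G)$. Then $b(g)=F(c(g))a(g)$, and such functions make up $C_c(\{c<0\})$. Thus
\begin{equation}\label{eq:ground}
\varphi\text{ is a ground state}\iff\varphi(f^*f)=0\ \text{ for all }f\in C_c(\{c<0\}).
\end{equation}

The \emph{boundary set} and the \emph{boundary groupoid} of $c$ are
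\[
Z=\{x\in G^{(0)}: c\ge0\text{ on }G_x\},\qquad G_Z=r^{-1}(Z)\cap s^{-1}(Z).
\]
Both are closed, because $G^{(0)}\setminus Z=r(\{c>0\})$ is open. Denote by $R\colon C_c(G)\to C_c(G_Z)$ the restriction map. It is surjective by Tietze's theorem.

\begin{theorem}[{cf.~\cite[Theorem~1.4]{LLN}}]\label{thm:ground}
Let $c$ be a continuous real cocycle on a locally compact Hausdorff \'etale groupoid $G$. If $Z$ is empty, then $\sigma^c$ has no ground states. If $Z$ is nonempty and $G_Z$ is \'etale, then for each state $\psi$ of $C^*(G_Z)$ there is a unique state $\varphi_\psi$ of $C^*(G)$ with
\[
\varphi_\psi(f)=\psi(f|_{G_Z})\quad\text{for all }f\in C_c(G),
\]
and $\psi\mapsto\varphi_\psi$ is an affine homeomorphism onto the set of $\sigma^c$-ground states.
\end{theorem}

Write $\Sigma(G)$ for the set of finite sums of elements $f^*f$ with $f\in C_c(G)$, and put
\[
E(G)=\{e\in C_c(G^{(0)}):0\le e\le1\}.
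\]
The first two lemmas are known, and we include their proofs.

\begin{lemma}\label{lem:state}
A linear functional $\omega$ on $C_c(G)$ extends to a state of $C^*(G)$ if and only if $\omega\ge0$ on $\Sigma(G)$ and $\sup_{e\in E(G)}\omega(e)=1$.
\end{lemma}

\begin{proof}
Suppose that $\omega\ge0$ on $\Sigma(G)$ and that the supremum $m$ is finite. Both implications follow once we show that $\|\omega\|=m$. Give $C_c(G)$ the semi-inner product $(f_1,f_2)=\omega(f_2^*f_1)$. If $u$ is supported in an open bisection and $|u|\le1$, then $u^*u\in E(G)$ and
\[
f^*f-(uf)^*(uf)=h^*h,\quad\text{where}\quad h(g)=\bigl(1-(u^*u)(r(g))\bigr)^{1/2}f(g).
\]
So left multiplication defines a $*$-representation $\pi$ of $C_c(G)$ by bounded operators. Given $f$, choose $e\in E(G)$ with $efe=f$. Then $|\omega(f)|=|(\pi(f)e,e)|\le\|f\|\,\omega(e^2)\le m\|f\|$. Finally, $\|\omega\|\ge m$ because $E(G)$ lies in the unit ball.
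\end{proof}

\begin{lemma}\label{lem:partition}
If $U\subset G$ is open and $0\le e\in C_c(r(U))$, then $e=\sum_{i=1}^nu_iu_i^*$ for some $u_i\in C_c(U)$.
\end{lemma}

\begin{proof}
By a partition of unity, $e=\sum_ie_i$ with $0\le e_i\in C_c(r(W_i))$ for open bisections $W_i\subset U$. Let $u_i$ be $e_i^{1/2}\circ r$ on $W_i$ and zero elsewhere.
\end{proof}

\begin{lemma}\label{lem:squares}
If $G_Z$ is \'etale, then $R(\Sigma(G))=\Sigma(G_Z)$.
\end{lemma}

\begin{proof}
Let $D=s^{-1}(Z)\setminus G_Z$ be the set of arrows that leave $Z$. This set is closed. Indeed, let $W$ be an open bisection containing a point $g\in G_Z$. As $G_Z$ is \'etale, $s(W\cap G_Z)=V\cap Z$ for some open $V\subset G^{(0)}$. Since $s$ is injective on $W$, the neighborhood $W\cap s^{-1}(V)$ of $g$ misses $D$.

The convolution formula shows that
\begin{equation}\label{eq:mult}
R(h^*h)=R(h)^*R(h)\quad\text{whenever }h|_D=0.
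\end{equation}
Every function in $C_c(G_Z)$ extends to one in $C_c(G\setminus D)$, so $\Sigma(G_Z)\subset R(\Sigma(G))$.

For the other inclusion take $f\in C_c(G)$, with support $L$, and put
\[
U=G\setminus LD^{-1}.
\]
This set is open, since the product of a compact set and a closed set is closed. Moreover, $r(U)=G^{(0)}$. To see this, fix a unit $x$. If some $g\in G^x$ has its source in $Z$, then $g\in U$, because the arrows in $LD^{-1}$ have their sources outside $Z$. If there is no such $g$, then $x\in U$, because $x=kd^{-1}$ with $d\in D$ would give $d\in G^x$ and $s(d)\in Z$.

Choose $e\in E(G)$ with $ef=f$, and write $e=\sum_iu_iu_i^*$ with $u_i\in C_c(U)$ by Lemma~\ref{lem:partition}. Then
\[
f^*f=\sum_ih_i^*h_i,\quad\text{where}\quad h_i=u_i^*f.
\]
Each $h_i$ vanishes outside $U^{-1}L$, and $U^{-1}L\cap D=\emptyset$ by the definition of $U$. So $R(f^*f)\in\Sigma(G_Z)$ by~\eqref{eq:mult}.
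\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ground}]
We claim that
\begin{equation}\label{eq:kernel}
\text{a state $\varphi$ of $C^*(G)$ is a ground state}\iff\varphi(\ker R)=0.
\end{equation}
If $f\in C_c(\{c<0\})$, then $f$ vanishes on $s^{-1}(Z)$, so $f^*f\in\ker R$. By \eqref{eq:ground} this gives one implication.

Conversely, let $\varphi$ be a ground state and let $0\le e\in C_c(G^{(0)}\setminus Z)$. Lemma~\ref{lem:partition} with $U=\{c>0\}$, together with \eqref{eq:ground}, gives $\varphi(e^2)=0$. By the Cauchy--Schwarz inequality, $\varphi(ef)=\varphi(fe)=0$ for all $f$. Hence $\varphi$ kills the functions supported in either of the open sets $r^{-1}(G^{(0)}\setminus Z)$ and $s^{-1}(G^{(0)}\setminus Z)$. By a partition of unity it kills $C_c(G\setminus G_Z)$. Any $f\in\ker R$ is a uniform limit of functions in $C_c(G\setminus G_Z)$ supported in $\operatorname{supp}f$, so $\varphi(f)=0$. This proves \eqref{eq:kernel}.

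If $Z=\emptyset$, then $\ker R=C_c(G)$, and there are no ground states. Otherwise, the functionals on $C_c(G)$ that kill $\ker R$ are the functionals $\psi\circ R$, for a unique functional $\psi$ on $C_c(G_Z)$. We have $R(E(G))=E(G_Z)$ by Tietze's theorem, and $R(\Sigma(G))=\Sigma(G_Z)$ by Lemma~\ref{lem:squares}. By Lemma~\ref{lem:state}, therefore, $\psi\circ R$ extends to a state if and only if $\psi$ does. The resulting bijection is affine. It is a homeomorphism because weak$^*$ convergence of states can be tested on dense subalgebras.
\end{proof}

\begin{remark}
The proof of \eqref{eq:kernel} does not need $G_Z$ to be \'etale. Evaluation at a point of $Z$ is a state that kills $\ker R$, so for every cocycle, ground states exist exactly when $Z\ne\emptyset$.
\end{remark}

\section{Phase transition for the Hecke algebra of a number field}\label{sec:hecke}

Let $K$ be a number field with ring of integers $\OO$, finite adeles $\af$ and integral adeles $\oh$. Denote by $K_+^*$ and $\OO_+^*$ the groups of totally positive elements and units, and by $N$ the absolute norm of ideals. We regard $\Gamma=K_+^*/\OO_+^*$ as a subgroup of the group $J_K$ of fractional ideals. The quotient $\cl=J_K/\Gamma$ is the narrow class group, which is finite. Consider the Hecke pair
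\[
\po=\begin{pmatrix}1&\OO\\0&\OO_+^*\end{pmatrix}\subset\pk=\begin{pmatrix}1&K\\0&K_+^*\end{pmatrix},
\]
and write $(b,x)$ for the matrix with second column $b,x$. The Hecke algebra $\HH$ consists of the $\po$-bi-invariant functions on $\pk$ supported on finitely many double cosets. It acts on $\ell^2(\po\backslash\pk)$ by $(\lambda(f)\xi)(g)=\sum_{h\in\pk/\po}f(h)\xi(h^{-1}g)$, and $\heck$ is its closure. The time evolution is $\sigma_t(f)(b,x)=N(x)^{it}f(b,x)$.

Let $\ub$ be the closure of $\OO_+^*$ in $\oh^*$, and put
\[
T=\oh^*/\ub,\qquad Y=\oh/\ub,\qquad G=\Gamma\boxtimes Y=\{(x,y)\in\Gamma\times Y:xy\in Y\}.
\]
The arrow $(x,y)$ goes from $y$ to $xy$. Fix a character $\chi$ of $\af$ for which the pairing $\chi(ab)$ is a self-duality and $\oh$ is its own annihilator. The following isomorphism is that of \cite[Proposition~2.2]{LNT}. We verify the explicit formula, which is needed in Section~\ref{sec:arith}.

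\begin{proposition}\label{prop:fourier}
The Fourier transform
\[
(\Phi f)(x,y)=N(x)^{1/2}\sum_{b\in K/\OO}f(b,x)\chi(by)
\]
maps $\HH$ onto the locally constant functions in $C_c(G)$. It extends to an isomorphism of $\heck$ onto $C^*(G)$ that turns $\sigma$ into $\sigma^c$, where $c(x,y)=\log N(x)$.
\end{proposition}

\begin{proof}
An element of $\HH$ is a finitely supported function on $(K/\OO)\times\Gamma$ that is invariant in $b$ under multiplication by $\OO_+^*$ and translation by $x\OO$. Under the duality of $K/\OO$ with $\oh$, these conditions say that $\Phi f$ is $\ub$-invariant in $y$ and vanishes unless $xy\in\oh$. This is the first assertion.

By Plancherel's theorem, $(V\xi)(x,y)=N(x)^{-1/2}\sum_{b\in K/x\OO}\xi(b,x)\chi(by)$ defines a unitary from $\ell^2(\po\backslash\pk)$ onto $L^2(\{(x,y)\in\Gamma\times\af:xy\in\oh\})$. Since $(b_1,x_1)^{-1}(b,x_1x_2)=(b-b_1x_2,x_2)$, we get
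\[
(V\lambda(f)\xi)(x,y)=\sum_{x_1x_2=x}(\Phi f)(x_1,x_2y)\,(V\xi)(x_2,y).
\]
This is a regular representation of $\Gamma\ltimes C_0(\af/\ub)$, cut down to the corner $C^*(G)$. It is faithful because $\Gamma$ is abelian and Haar measure has full support. The claim about the dynamics is clear.
\end{proof}

Let $I$ be the set of nonzero integral ideals. For $\aid\in I$ put $Y_\aid=\aid\oh/\ub$. The set $Y^\times\subset Y$ of classes of ideles consists of the points that lie in only finitely many $Y_\aid$.

For $\kappa\in\cl$, let $M_\kappa$ be the finite set of ideals of least norm in $I\cap\kappa$, and let $M=\bigcup_\kappa M_\kappa$. Fix $\mm_\kappa\in M_\kappa$ and an idele $m_\kappa$ generating it. For $\aid\in I\cap\kappa$ put $x_\aid=\aid\mm_\kappa^{-1}\in\Gamma$. Then
\begin{equation}\label{eq:xa}
Y_\aid=x_\aid Y_{\mm_\kappa},\qquad N(x_\aid)\ge1,\quad\text{with equality exactly when }\aid\in M.
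\end{equation}
The Borel bijection $(\aid,t)\mapsto x_\aid m_\kappa t$, continuous on each $\{\aid\}\times T$, identifies $I\times T$ with $Y^\times$. In these coordinates $x(\aid,t)$ lies in $Y$ if and only if $x\aid\in I$, and it then equals $(x\aid,t)$.

Recall that a KMS$_\infty$-state is a weak$^*$ limit of KMS$_{\beta_i}$-states with $\beta_i\to+\infty$.

\begin{theorem}[{cf.~\cite[Theorem~2.7]{LLN}}]\label{thm:hecke}
Put $Y_0=Y\setminus\bigcup_{N(x)>1}xY$. The system $(\heck,\sigma)$ has the following properties.
\begin{enumerate}
\item We have $Y_0=M\times T$, and the ground state space is affinely homeomorphic to the state space of
\[
C^*(\Gamma\boxtimes Y_0)\cong\bigoplus_{\kappa\in\cl}\operatorname{Mat}_{|M_\kappa|}(C(T)).
\]
\item For every $\beta\in(1,+\infty]$, the simplex of KMS$_\beta$-states is affinely homeomorphic to the simplex of Borel probability measures on $\cl\times T$.
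\end{enumerate}
\end{theorem}

\begin{proof}
(1) By definition $Y_0$ is the boundary set of $c$. If $y\in Y_0\cap Y_\aid$, then $y\in x_\aid Y$, so $\aid\in M$ by \eqref{eq:xa}. Since $M$ is finite, $y$ lies in $Y^\times$, and hence in $M\times T$. Conversely, if $\aid\in M$ and $x(\aid,t)\in Y$, then $x\aid\in I$, so $N(x)\ge1$. Thus $Y_0=M\times T$. The boundary groupoid is the product of $T$ with the finite equivalence relation $\bigsqcup_\kappa M_\kappa\times M_\kappa$. It is \'etale and has the stated $C^*$-algebra, so Theorem~\ref{thm:ground} applies.

(2) For a probability measure $\mu$ on $Y$, let $\varphi_\mu$ be the state $f\mapsto\int f(1,y)\,d\mu(y)$. For $x\in\Gamma$ and clopen $V\subset Y\cap x^{-1}Y$, let $w_{x,V}$ be the characteristic function of $\{x\}\times V$. These functions span a dense $*$-subalgebra of analytic elements.

Let $\varphi$ be a KMS$_\beta$-state with $1<\beta<\infty$, and let $\mu$ be the measure it defines on $Y$. The KMS condition $\varphi(ab)=\varphi(b\sigma_{i\beta}(a))$ with $a=w_{x,V}$ and $b=a^*$ gives
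\begin{equation}\label{eq:scale}
\mu(xV)=N(x)^{-\beta}\mu(V)
\end{equation}
for clopen, and hence for Borel, sets $V\subset Y\cap x^{-1}Y$. By \eqref{eq:xa} and \eqref{eq:scale},
\[
\sum_{\aid\in I}\mu(Y_\aid)\le\sum_{\aid\in I}N(x_\aid)^{-\beta}\le\max_\kappa N(\mm_\kappa)^\beta\sum_{\aid\in I}N(\aid)^{-\beta}<\infty .
\]
The Borel--Cantelli lemma gives $\mu(Y^\times)=1$.

Let $x\ne1$. Its fixed points in $V$ form a compact set disjoint from $Y^\times$, so they lie in a clopen set $V'\subset V$ of arbitrarily small measure. Partition $V\setminus V'$ into finitely many clopen sets $W$ with $xW\cap W=\emptyset$. For each of these, $\varphi(w_{x,W})=\varphi(w_{x,W}1_W)=\varphi(1_Ww_{x,W})=0$. Hence $|\varphi(w_{x,V})|=|\varphi(w_{x,V'})|\le\mu(V')^{1/2}$. It follows that $\varphi(w_{x,V})=0$, so $\varphi=\varphi_\mu$.

Conversely, if $\mu$ satisfies \eqref{eq:scale}, then $\varphi_\mu$ is a KMS$_\beta$-state. Indeed, for $a=w_{x,V}$ and $b=w_{x',V'}$ both sides of the KMS condition vanish unless $x'=x^{-1}$, and in that case the condition is \eqref{eq:scale} for the set $V\cap x^{-1}V'$.

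On $I\times T$, equation \eqref{eq:scale} says that $N(x_\aid)^\beta\mu|_{\{\aid\}\times T}$, viewed as a measure on $T$, depends only on the class of $\aid$. Its solutions are therefore
\[
\mu_{\beta,\nu}=\sum_\kappa\sum_{\aid\in I\cap\kappa}p_\beta(\aid)\,\delta_\aid\times\nu_\kappa,\qquad
p_\beta(\aid)=\frac{N(x_\aid)^{-\beta}}{\sum_{\bid\in I\cap\kappa}N(x_\bid)^{-\beta}},
\]
where $\nu=(\nu_\kappa)_\kappa$ is a probability measure on $\cl\times T$. Use the same formula for $\beta=\infty$, with $p_\infty$ equal to $1/|M_\kappa|$ on $M_\kappa$ and to zero outside $M$. For each $\beta\in(1,\infty]$ the map $\nu\mapsto\varphi_{\mu_{\beta,\nu}}$ is affine and continuous. It is injective because $\nu$ is the image of $\mu_{\beta,\nu}$ in $\cl\times T$. So it is a homeomorphism onto a compact set. This settles finite $\beta$.

Finally, dominated convergence gives
\[
\sup_\nu\|\mu_{\beta,\nu}-\mu_{\infty,\nu}\|\le\sum_{\aid\in I}|p_\beta(\aid)-p_\infty(\aid)|\to0\quad\text{as }\beta\to+\infty .
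\]
So every $\varphi_{\mu_{\infty,\nu}}$ is a KMS$_\infty$-state, and every KMS$_\infty$-state is a limit of states of this form. As they form a compact set, there are no others.
\end{proof}

\begin{remark}
For finite $\beta$ these states were first classified in \cite[Theorem~2.5]{LNT}, by comparison with the Bost--Connes system. The use of a convergent zeta function to concentrate a scaling measure on the ideles is standard in the subject; see \cite{Laca,LLN09}. The description of $Y_0$ by ideals of least norm is due to \cite{LLN}.
\end{remark}

\section{The arithmetic subalgebra and its fabulous states}\label{sec:arith}

Fix an embedding $\kab\subset\C$, and let $H$ be the narrow Hilbert class field of $K$. We need two facts about the Artin map $r_K$. It induces an isomorphism $T\cong\gal(\kab/H)$ \cite[Proposition~1.1]{LNT}. With the normalization used in \cite{LLN}, it also satisfies
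\begin{equation}\label{eq:cyclo}
r_K(u)(\zeta)=\zeta^{N_{K|\Q}(u)}\quad\text{for all }u\in\oh^*\text{ and all roots of unity }\zeta .
\end{equation}
This is the compatibility of the Artin maps of $K$ and $\Q$ with the norm \cite{Weil}.

Let $d(b,x)$ be $N(x)^{-1/2}$ times the characteristic function of $\po(b,x)\po$. It depends on $b$ only through its class in $K/\OO=\af/\oh$. The group $\oh^*$ acts on $\heck$ by $\tau(u)d(b,x)=d(u^{-1}b,x)$, that is,
\[
\Phi(\tau(u)f)(x,y)=(\Phi f)(x,u^{-1}y).
\]
The \emph{dual coaction} is the action of the characters $\eta$ of $\Gamma$ given by $d(b,x)\mapsto\eta(x)d(b,x)$.

\begin{definition}[{\cite[Definition~3.1]{LLN}}]
Let $\A\subset\heck$ be a $\tau$-invariant $K$-subalgebra. A state $\varphi$ is \emph{fabulous} for $\A$ if its values on $\A$ generate the $K$-algebra $\kab$ and $\varphi(\tau(u)a)=r_K(u^{-1})(\varphi(a))$ for $u\in\oh^*$ and $a\in\A$. One calls $\A$ \emph{arithmetic} if it has a fabulous state and its complex span is dense.
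\end{definition}

The Bost--Connes algebra of $K$ is $A_K=C^*(G_K)$, where
\[
G_K=J_K\boxtimes Y_K,\qquad Y_K=\gal(\kab/K)\times_{\oh^*}\oh .
\]
Here an idele $g$ acts by $(\gamma,m)\mapsto(\gamma r_K(g)^{-1},gm)$, and $\gal(\kab/K)$ acts on $Y_K$ and $G_K$ by translation in $\gamma$. By \cite[Lemma~2.3 and Theorem~2.4]{LNT}, the map $y\mapsto(1,y)$ identifies $Y$ with the clopen set $\gal(\kab/H)\times_{\oh^*}\oh$, and $G$ with the reduction of $G_K$ to this set. Thus $C^*(G)=p_KA_Kp_K$, where $p_K=1_Y$. On $Y$, the element $r_K(u)$ acts as multiplication by $u$.

Yalkinoglu's algebra $\A_K\subset A_K$ is the $K$-algebra generated by two families \cite[Appendix]{Y}: the characteristic functions of the bisections $G_K\cap(\{g\}\times Y_K)$ for $g\in J_K$, and the locally constant Galois equivariant functions $Y_K\to\kab$.

\begin{theorem}[{cf.~\cite[Theorem~3.3]{LLN}}]\label{thm:arith}
Let $\A=\Phi^{-1}(p_K\A_Kp_K)$, and let $\HH_{\kab}$ be the algebra of $\kab$-valued functions in $\HH$.
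\begin{enumerate}
\item $\A$ is the fixed point algebra of the action of $\oh^*$ on $\HH_{\kab}$ given by
\[
a\,d(b,x)\mapsto r_K(u)(a)\,d\bigl(N_{K|\Q}(u)u^{-1}b,x\bigr)\qquad(u\in\oh^*,\ a\in\kab).
\]
In particular, $\A$ does not depend on $\chi$.
\item $\A$ is arithmetic, and each extremal ground state that is invariant under the dual coaction is fabulous for $\A$.
\end{enumerate}
\end{theorem}

In \cite{LLN} the action in (1) is displayed only for $x=1$. The formula above is its extension that fixes the generating isometries $d(0,x)$, for integral $x$, and their adjoints.

\begin{proof}
(1) Let $\B$ be the algebra of locally constant $\kab$-valued functions in $C_c(G)$. The group $T\cong\gal(\kab/H)$ acts on it by
\[
(\theta_uF)(x,y)=r_K(u)\bigl(F(x,u^{-1}y)\bigr).
\]
The locally constant, compactly supported, Galois equivariant functions $G_K\to\kab$ form a $K$-algebra containing the generators of $\A_K$. Each of them is a finite sum of products of one generator from each family, so this algebra is $\A_K$. Compression by $p_K$ restricts these functions to $G$ and gives elements of $\B^\theta$. Every element of $\B^\theta$ arises in this way, since it extends equivariantly to the finitely many disjoint clopen Galois translates of $G$, and by zero elsewhere. Thus $\Phi(\A)=\B^\theta$.

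The values of $\chi$ are roots of unity, and $N(x)^{1/2}$ lies in a cyclotomic field. By Fourier inversion, $\Phi(\HH_{\kab})=\B$. The function $\Phi(d(b,x))$ is supported on $\{x\}\times Y$, where it equals $\sum_{b'}\chi(b'y)$, with $b'$ running over the image of $\OO_+^*b+x\OO$ in $K/\OO$. By \eqref{eq:cyclo},
\[
r_K(u)\bigl(\chi(b'u^{-1}y)\bigr)=\chi\bigl(N_{K|\Q}(u)u^{-1}b'y\bigr).
\]
So $\Phi$ carries the action in the statement to $\theta$, which proves (1).

(2) Identify $\A$ with $\B^\theta$. It is $\tau$-invariant because $\tau$ commutes with $\theta$. It spans $\B$ over $\kab$ by the classical argument of Galois descent. Namely, any $F\in\B$ is fixed by $\gal(\kab/L)$ for some finite extension $L/H$. If $(a_i)_i$ is a basis of $L$ over $H$, then the elements $\sum_{\gamma\in\gal(L/H)}\gamma(a_i)\theta_\gamma F$ lie in $\A$. The matrix $(\gamma(a_i))_{i,\gamma}$ is invertible, so $F$ is a $\kab$-linear combination of these elements. In particular, the complex span of $\A$ is dense.

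A state invariant under the dual coaction kills $w_{x,V}$ for $x\ne1$, so it has the form $\varphi_\mu$. By \eqref{eq:kernel} it is a ground state if and only if $\mu(Y_0)=1$, and extremality forces $\mu$ to be a point mass. Since $Y_0\ne\emptyset$, it remains to prove that $\varphi(F)=F(1,y)$ is fabulous for every $y\in Y_0$.

For $F\in\A$ we have
\[
\varphi(\tau(u)F)=F(1,u^{-1}y)=r_K(u^{-1})(\varphi(F)).
\]
The $K$-algebra generated by $\varphi(\A)$ is a subfield $K'$ of $\kab$. It contains $H$, because $H\cdot1\subset\A$. Suppose that $r_K(u)$ fixes $K'$ pointwise. Then $F(1,u^{-1}y)=F(1,y)$ for all $F\in\A$, and hence for all $F\in\B$, so $u^{-1}y=y$. As $y$ is the class of an idele, $u\in\ub$ and $r_K(u)=1$. Therefore $\gal(\kab/K')$ is trivial, and $K'=\kab$.
\end{proof}

\end{document}
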